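\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}

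\begin{document}
\title[Free energy in heavy-tailed environments]{Sharp free energy asymptotics for directed polymers in heavy-tailed random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free energy $p(\beta)$ of the directed polymer on $\Z^d$ with weights $1+\beta\omega$, as $\beta\to0$. When $\omega$ has tail exponent $\gamma\in(1,\min(2,1+2/d))$, Viveros showed that $|p(\beta)|=\beta^{\alpha+o(1)}$ for $d\ge3$, with an explicit $\alpha$, and conjectured that the true order is $\beta^\alpha$. We prove that $p(\beta)\sim-c\beta^\alpha$ in every dimension, and we express $c$ through the free energy of the continuum polymer in stable noise. For $d\ge3$ we then drop all assumptions on the tail. For any centered environment bounded from below, we determine $|p(\beta)|$, up to a constant factor and an arbitrarily small relative change of $\beta$, from the norm of an explicit integral operator. The constants do not depend on the law of the environment.
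\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
A directed polymer is a random walk whose law is reweighted by a random field in space and time. We refer to \cite{Com} for background. Let $S$ be the simple random walk on $\Z^d$. Its law is denoted by $\bP_x$ when it starts at $x$, and $\bP:=\bP_0$. Let $(\omega_{n,z})_{n\ge1,z\in\Z^d}$ be IID copies, under $\P$, of a variable $\omega$ such that
\begin{equation}\label{basic}
\omega\ge-1,\qquad \E[\omega]=0 .
\end{equation}
For $\beta\in[0,1)$, the polymer measure of length $N$ has density proportional to $\prod_{n\le N}(1+\beta\omega_{n,S_n})$ with respect to $\bP$. Its \emph{partition function} is
\[
Z_N^\beta:=\bE\Big[\prod_{n=1}^N(1+\beta\omega_{n,S_n})\Big].
\]
The $\gamma$-stable environments of Viveros \cite{V} are those which also satisfy
\begin{equation}\label{tail}
\P[\omega>x]\sim C_\P\,x^{-\gamma}\quad\text{as }x\to\infty,\qquad \gamma\in(1,2).
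\end{equation}
We set $q:=2/d$ and $\gamma_c:=1+q$. For $\gamma<\gamma_c$ we set $\alpha:=\gamma(\gamma_c-1)/(\gamma_c-\gamma)$.

\subsection{Known facts}
The sequence $(Z_N^\beta)_N$ is a positive martingale. One speaks of weak disorder if its limit is positive, and of strong disorder otherwise. If $\omega$ has finite variance and $d\ge3$, weak disorder holds for small $\beta$ \cite{IS,Bol}. Under \eqref{tail}, this remains true if and only if $\gamma>\gamma_c$ \cite{V}.

Below $\gamma_c$ there is a scaling limit. Suppose that $\P[\omega>x]$ is regularly varying with index $-\gamma$, where $1<\gamma<\min(2,\gamma_c)$. Asymptotic inversion \cite{BGT} gives a function $n_\beta$, regularly varying at $0$ with index $-\alpha$, such that
\begin{equation}\label{nbeta}
\lim_{\beta\to0}\,(2d^{d/2})^{\gamma-1}\,n_\beta^{1+d/2}\,\P[\beta\omega>n_\beta^{d/2}]=1 .
\end{equation}
Let $\cZ(T)\in(0,\infty)$ be the partition function of the continuum polymer of \cite{BL22} on the unit time interval, with coupling constant $T^{1/\alpha}$ and centered noise of L\'evy measure $\gamma v^{-1-\gamma}\dd v$. Its law depends only on $d$, $\gamma$ and $T$. In this notation, \cite[Theorem 2.1]{BL21} reads as follows.

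\begin{theoremA}[Berger--Lacoin]
If $\beta\to0$ and $N/n_\beta\to T\in(0,\infty)$, then $Z_N^\beta$ converges in law to $\cZ(T)$.
\end{theoremA}

The assumption $\omega>-1$ made in \cite{BL21} is met after replacing $(\beta,\omega)$ by $(2\beta,\omega/2)$.

\subsection{Free energy}
By superadditivity, the \emph{free energy} satisfies
\[
p(\beta):=\lim_{N\to\infty}\frac1N\E[\log Z_N^\beta]=\sup_{N\ge1}\frac1N\E[\log Z_N^\beta]\le0 .
\]
Its behavior at small $\beta$ is well understood for light tails. In dimension one, $p(\beta)\sim-\beta^4/6$ for a normalized environment \cite{Lac,Nak}. In dimension two it is known up to a constant factor \cite{BL17,BCT,BN}.

Under \eqref{tail}, the main theorem of \cite{V} states that $p(\beta)<0$ for all $\beta>0$ when $\gamma\le\gamma_c$. For $d\ge3$ and $\gamma<\gamma_c$ it gives $\log|p(\beta)|/\log\beta\to\alpha$. The proof yields $|p(\beta)|\ge c\beta^\alpha$, and this order is conjectured there to be the right one. For $\gamma=\gamma_c$, it is shown in \cite{V} that $|p(\beta)|$ decays faster than any power and is at least $c\exp(-C\beta^{-2\gamma})$.

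\subsection{Our work}
Our first result proves the conjecture of \cite{V} and identifies the constant, in all dimensions.

\begin{theorem}\label{thm1}
Let $d\ge1$ and $1<\gamma<\min(2,\gamma_c)$. The limit
\[
F=F(d,\gamma):=-\lim_{T\to\infty}\frac1T\E[\log\cZ(T)]
\]
exists and lies in $(0,\infty)$. If \eqref{basic} holds and $\P[\omega>x]$ is regularly varying with index $-\gamma$, then $p(\beta)\sim-F/n_\beta$ as $\beta\to0$. In particular, under \eqref{tail},
\[
\lim_{\beta\to0}\frac{p(\beta)}{\beta^\alpha}=-F\,\big((2d^{d/2})^{\gamma-1}C_\P\big)^{\alpha/\gamma}.
\]
\end{theorem}

Our second result, for $d\ge3$, assumes nothing beyond \eqref{basic}. Let $g_t(z):=\bP[S_t=z]$. By the local limit theorem,
\[
c_d:=\lim_{t\to\infty}t\sum_zg_t(z)^{1+q}=\frac{2^{q}\,d}{2\pi}\,\gamma_c^{-d/2}.
\]
Define a measure on $(0,\infty)$ by
\[
\mu_\beta(I):=c_d\,\E\big[(\beta\omega)^{1+q}\,;\ \beta\omega>1,\ q\log(\beta\omega)\in I\big].
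\]
Given a measure $\nu$ on $(0,\infty)$ which is finite on bounded sets, and $L\in\R$, let $K_L^\nu$ be the operator on $L^2(\R_+)$ with kernel
\[
K^\nu_L(u,v):=\nu\big(\{x:\ |u-v|\le x\le L-u-v\}\big).
\]
This kernel is symmetric, bounded, and supported in $[0,L/2]^2$. Finally set
\begin{equation}\label{Psi}
L(\beta):=\sup\{L:\|K_L^{\mu_\beta}\|\le1\},\qquad
\Psi(\beta):=e^{-L(\beta)}+\E\big[\beta\omega\,;\ \beta\omega>e^{(L(\beta)-1)/q}\big],
\end{equation}
with $\Psi(\beta):=0$ if $L(\beta)=\infty$.

\begin{theorem}\label{thm2}
Let $d\ge3$ and $\eps\in(0,1/2)$. There exist $C,\beta_0>0$, depending only on $d$ and $\eps$, such that for every environment satisfying \eqref{basic} and every $\beta\le\beta_0$,
\[
C^{-1}\,\Psi\big((1-\eps)\beta\big)\le|p(\beta)|\le C\,\Psi\big((1+\eps)\beta\big).
\]
\end{theorem}

The theorem covers all three regimes of \cite{V}, as well as tails that oscillate between them. Under \eqref{tail} with $\gamma>\gamma_c$, for instance, Lemma \ref{norm}(a) shows that $\Psi(\beta)=0$ for small $\beta$. At the marginal exponent the operator can be diagonalized, which gives the following illustration.

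\begin{corollary}\label{cor}
If $d\ge3$ and \eqref{tail} holds with $\gamma=\gamma_c$, then
\[
\lim_{\beta\to0}\beta^{\gamma/2}\log|p(\beta)|=-\frac{\pi}{\sqrt{(d+2)\,c_d\,C_\P}} .
\]
\end{corollary}

\begin{rem}
We do not compute $F$ in closed form. At $\gamma=\gamma_c$, the change of $\beta$ in Theorem \ref{thm2} costs more than a constant factor, so we do not obtain a prefactor in front of the exponential.
\end{rem}

Here is the picture behind \eqref{Psi}. A site with $\beta\omega=e^{x/q}$ influences the polymer over a time $e^x$. Two such sites at time distance $e^y$, with $y<\min(x_1,x_2)$, act like a single site with parameter $x_1+x_2-y$. Repeated merging produces what we call clusters. The sum over clusters with parameter at most $L$ turns out to be a Neumann series for $K_L^{\mu_\beta}$, and its divergence fixes the correlation length $e^{L(\beta)}$. The second term of $\Psi$ accounts for isolated sites that are larger still.

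\subsection{Related works}
The closest earlier results are those of \cite{V,BL21}. Theorem A has been extended to other models in \cite{Gom}. Moment Lyapunov exponents of the continuum model are estimated in \cite{BCL}. Theorem \ref{thm1} is the heavy-tailed counterpart of Nakashima's theorem \cite{Nak}. The exchange of limits that it requires is carried out here with the reverse hypercontractive inequality of Mossel, Oleszkiewicz and Sen \cite{MOS}.

We use coarse graining and change of measure as developed in \cite{DGLT,Lac,V}, in a form close to \cite{BCT,JL}. Averaging the environment off a size-biased path goes back to Birkner \cite{Bir}, and is used together with truncation in \cite{V}.

The merging rule above leads formally to the equation $\partial_yf=\partial_hf+f*f$, which Derrida and Retaux \cite{DR} proposed for depinning; see also \cite{TC}. This is also Simon's equation for the $A$-function \cite{Sim}, whose solvability Remling \cite{Rem} characterized by the positivity of a Gelfand--Levitan operator. That correspondence suggested the operator $K_L^\nu$. Proposition \ref{count} is a combinatorial version of it, which we prove directly.

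\subsection{Organization of the paper}
Theorem \ref{thm1} is proved in Section \ref{sec:rel}. Section \ref{sec:clu} studies clusters and is deterministic. Sections \ref{sec:up} and \ref{sec:low} contain the two bounds of Theorem \ref{thm2}, and Section \ref{sec:mar} derives Corollary \ref{cor}. General finite-volume bounds on $p$ are proved in the appendix.

\subsection{Notation}
The constants $c,C$ may change from line to line. We write $h(t):=t^{-d/2}$, so that $g_t\le Ch(t)$. For a centered IID field $\xi\ge-1$, $Z_N[\xi]$ is the partition function with weights $1+\xi$. For a measure $\lambda$ on $\Z^d$, $Z_N(\lambda)$ is the partition function with $\bP$ replaced by $\sum_x\lambda(x)\bP_x$. With $\ell=\lceil\sqrt N\rceil$ we put $I_y:=\ell y+\{0,\dots,\ell-1\}^d$ and
\[
\Phi_N:=\sup\big\{\E[Z_N(\lambda)^\theta]:\ \lambda\text{ is a probability measure on }I_0\big\},
\]
where $\theta\in(0,1)$ is clear from the context.

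Under $\tP_x$, we sample a walk $S$ from $x$, called the \emph{spine}, and then an independent environment whose law at the sites $(n,S_n)$ is tilted by the weight of the site. Up to time $N$, the environment then has density $Z_N(\delta_x)$ with respect to $\P$.

\section{Relevant case.}\label{sec:rel}

In this section we prove Theorem \ref{thm1}. Lemmas \ref{rhc} and \ref{cg} bound $p$ on both sides by fractional moments at a fixed length. Since $\E[Z_N^\beta]=1$, these moments converge in the setting of Theorem A. We first remove the supremum in $\Phi_N$.

\begin{proposition}\label{start}
There is $\delta>0$ such that, for $\theta\in(0,1)$, $T\ge1$ and $N=\lceil Tn_\beta\rceil$,
\[
\limsup_{\beta\to0}\Phi_N\le C_\theta\,T^{d/2}\,\E[\cZ(T+\delta)^\theta].
\]
\end{proposition}

\begin{proof}
Let $n\sim\delta n_\beta$ be even. Let $Q$ and $Q'$ be the sets of even sites with $|x|_\infty\le\sqrt n$ and $|x|_\infty\le2\sqrt n$ respectively. Let $Z_n(0,x)$ be the contribution to $Z_n^\beta$ of the paths ending at $x$. We claim that, if $\delta$ is small enough, then for small $\beta$
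\begin{equation}\label{p2p}
\min_{x\in Q'}\E\big[(n^{d/2}Z_n(0,x))^\theta\big]\ge c_\theta>0 .
\end{equation}
Fix $r\in(\gamma,\min(2,\gamma_c))$ and let $s=(r-1)d/2<1$. Put
\[
m=\E[\beta\omega;\beta\omega>n^{d/2}],\qquad \zeta=\frac{\beta\omega\ind_{\{\beta\omega\le n^{d/2}\}}+m}{1-m}.
\]
The variable $\zeta$ is centered and $1+\beta\omega\ge(1-m)(1+\zeta)$. By \eqref{nbeta} and Karamata's theorem, $m\le C\tau/n$ and $\E|\zeta|^r\le C\tau n^{s-1}$, where $\tau=\delta^{\gamma/\alpha}$. Hence $Z_n(0,x)\ge cY$, where
\[
Y:=\sum_Ac_A\prod_{(t,z)\in A}\zeta_{t,z}\ge0,\qquad c_A:=\bP[S\text{ visits all of }A,\ S_n=x],
\]
and $A$ ranges over sets of sites with times in $[1,n]$.

We apply the inequality $\E|a+b\zeta|^r\le|a|^r+2|b|^r\E|\zeta|^r$ of \cite{vBE} to one variable at a time. This gives $\E[Y^r]\le\sum_Ac_A^r(2\E|\zeta|^r)^{|A|}$. If $A$ has times $t_1<\dots<t_k$, and $t_0=0$, $t_{k+1}=n$, then
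\[
c_A^{r-1}\le\prod_{i=0}^kC(1+t_{i+1}-t_i)^{-s}.
\]
The sum of $c_A$ over the spatial positions is $g_n(x)$, and one of the time increments is at least $n/(k+1)$. Therefore
\[
\E[Y^r]\le Cg_n(x)\,n^{-s}\sum_{k\ge0}(k+1)^2(C\tau)^k\le Cn^{-rd/2}
\]
for $\delta$ small. Since $\E[Y]=g_n(x)\ge cn^{-d/2}$ on $Q'$, H\"older's inequality gives \eqref{p2p}.

The map $\lambda\mapsto\E[Z_N(\lambda)^\theta]$ is increasing, subadditive, concave and translation invariant. If $\lambda$ is a sub-probability measure on $Q$, the average of its translates by the elements of $Q$ is at most $\lambda_0:=|Q|^{-1}\ind_{Q'}$. As $I_0$ is covered by $CT^{d/2}$ translates of $Q$, we get $\Phi_N\le CT^{d/2}\E[Z_N(\lambda_0)^\theta]$.

Now let $Z'_N$ be computed in the environment after time $n$. Then
\[
Z_{n+N}^\beta\ge Z'_N(\lambda_0)\sum_{x\in Q'}\varpi(x)\,|Q|\,Z_n(0,x),\qquad \varpi(x):=\frac{\lambda_0(x)Z'_N(\delta_x)}{Z_N'(\lambda_0)} .
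\]
The probability $\varpi$ is independent of the variables $Z_n(0,x)$. Concavity and \eqref{p2p} yield $\E[(Z_{n+N}^\beta)^\theta]\ge c_\theta\E[Z_N(\lambda_0)^\theta]$, and we conclude by Theorem A.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\underline F$ and $\overline F$ be the lower and upper limits of $n_\beta|p(\beta)|$ as $\beta\to0$. Set
\[
F(T):=-\frac1T\E[\log\cZ(T)],\qquad G_\theta(T):=-\frac1{\theta T}\log\E[\cZ(T)^\theta]\in[0,\infty).
\]
Jensen's inequality gives $G_\theta(T)\le F(T)$. Lemma \ref{cg}(a) and Proposition \ref{start} give
\begin{equation}\label{e1}
\underline F\ge(1-\theta)\limsup_{T\to\infty}G_\theta(T).
\end{equation}
For $N=\lceil Tn_\beta\rceil$, Lemma \ref{rhc} gives
\[
Np((1-\theta)\beta)\ge\E\big[\log Z_N^{(1-\theta)\beta}\big]\ge-TG_\theta(T)+o(1).
\]
We have $n_{(1-\theta)\beta}\sim(1-\theta)^{-\alpha}n_\beta$, so $Z_N^{(1-\theta)\beta}$ converges in law to $\cZ((1-\theta)^\alpha T)$. The positive part of its logarithm is uniformly integrable. By Fatou's lemma we obtain the second of the following two bounds:
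\begin{equation}\label{e2}
\overline F\le(1-\theta)^{-\alpha}G_\theta(T),\qquad F((1-\theta)^\alpha T)\le(1-\theta)^{-\alpha}G_\theta(T).
\end{equation}
In particular $\overline F<\infty$. Letting $T\to\infty$ and then $\theta\to0$ in \eqref{e1} and \eqref{e2}, we find
\[
\overline F\le\liminf_{T\to\infty}F(T)\le\limsup_{T\to\infty}F(T)\le\underline F ,
\]
so these four numbers are equal.

To see that they are positive, take $u=(Tn_\beta)^{d/2}$ and $m=\E[\beta\omega;\beta\omega>u]$. By \eqref{nbeta}, $mu^q\ge cT^{\gamma/\alpha}$ for small $\beta$. For $T$ large and fixed, Lemma \ref{cg}(c) applies and gives $|p(\beta)|\ge c_T/n_\beta$.
\end{proof}

\section{Clusters.}\label{sec:clu}

A \emph{configuration} of size $k$ is a sequence $B=(x_1,y_1,x_2,\dots,y_{k-1},x_k)$ of nonnegative numbers. We view it as $k$ points on a line, with \emph{values} $x_i$, separated by \emph{gaps} $y_i$. A \emph{run} is a set of consecutive points, and is itself a configuration. For nonempty $D\subset\{1,\dots,k\}$, set
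\[
X(D):=\sum_{i\in D}x_i-\sum_{i<j\text{ consecutive in }D}\max(y_i,\dots,y_{j-1}).
\]
The \emph{height} of $B$ is $X=X(B):=\sum x_i-\sum y_i$. We call $B$ a \emph{cluster} if $X(D)\le X(B)$ for every $D$.

\begin{lemma}\label{split}
Let $k\ge2$, and split $B$ at a largest gap $y$ into $B_1$ and $B_2$. Then $B$ is a cluster if and only if $B_1$ and $B_2$ are clusters of height at least $y$. Moreover:
\begin{enumerate}
\item[(a)] The values and gaps of a cluster are at most its height.
\item[(b)] If $B$ is not a cluster, it has a proper run which is a cluster and whose height is smaller than each adjacent gap.
\item[(c)] Let $B$ be a cluster with distinct gaps, and let $\cC$ be a proper run whose own gaps are all smaller than each adjacent gap. Then $\cC$ is a cluster, and $X(\cC)$ lies between the smallest adjacent gap and $X(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D$ meets both halves, then $X(D)=X(D\cap B_1)+X(D\cap B_2)-y$. Also, $X(B_1)\le X(B)$ is equivalent to $X(B_2)\ge y$, and symmetrically. The equivalence and (a) follow.

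For (b), either both halves are clusters and one has height less than $y$, or we apply induction to a half which is not a cluster. For (c), the run $\cC$ lies in one half. Either it equals that half, or we apply induction to that half. In both inductions, the only adjacent gap that can be added is $y$, which is the largest.
\end{proof}

Fix a measure $\nu$ on $(0,\infty)$, finite on bounded sets, and write $K_L=K_L^\nu$.

\begin{lemma}\label{norm}
\begin{enumerate}
\item[(a)] $\|K_L\|\le2\int_{(0,L]}x\,\nu(\dd x)$. For $w\ge0$, $0\le\|K_{L+w}\|-\|K_L\|\le w\,\nu((0,L+w])$.
\item[(b)] Let $a\in\R$ and $\delta\in(0,1)$. If $\nu$ is supported in $[|a|/\delta,\infty)$ and $\nu'$ is its translate by $a$, then $(1-\delta)\|K_L^\nu\|\le\|K_{L+a}^{\nu'}\|\le(1+\delta)\|K_L^\nu\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by bounding the row integrals of the nonnegative symmetric kernels $K_L$ and $K_{L+w}-K_L$. For (b), note that
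\[
K^{\nu'}_{L+a}(u,v)=\nu(\{x:\ |u-v|\le x+a,\ u+v\le L-x\}).
\]
This lies between the kernels $K^\nu_L(u/s,v/s)$ for $s=1-\delta$ and $s=1+\delta$, which have norm $s\|K^\nu_L\|$.
\end{proof}

Equip configurations with the measure $\dd\fm=\prod\nu(\dd x_i)\prod\dd y_i$. Let $V_k(L)$ be the measure of the set of clusters of size $k$ and height at most $L$.

\begin{proposition}\label{count}
$V_k(L)$ equals the iterated kernel $K_L^k(0,0)$. Consequently:
\begin{enumerate}
\item[(a)] If $\nu$ is supported in $[1,\infty)$, then $V_k(L-1)\le2\|K_L\|^k$.
\item[(b)] If $k$ is even and $L'<L$, then $V_k(L)\ge\dfrac{2(\|K_L\|^k-\|K_{L'}\|^k)}{k(L-L')}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $x\in\R_+^k$. Let $v_k(x;L)$ be the volume of the set of $y\in\R_+^{k-1}$ for which $(x,y)$ is a cluster of height at most $L$. Let $w_k(x;L)$ be the volume of
\[
P(x;L):=\big\{u\in\R_+^{k-1}:\ |u_j-u_{j-1}|\le x_j,\ \ u_{j-1}+u_j\le L-x_j\ \text{ for }1\le j\le k\big\},
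\]
where $u_0=u_k=0$. By Fubini's theorem it is enough to show that $v_k=w_k$. For $k=1$, both equal $\ind_{\{x_1\le L\}}$. We check that, for $k\ge2$, both satisfy
\begin{equation}\label{rec}
f_k(x;L)=\sum_{i=1}^{k-1}\int_0^{\min x}f_{k-1}(x'_1,\dots,x'_i+x'_{i+1},\dots,x'_k;L')\,\dd t,
\end{equation}
where $x'_j=x_j-t$ and $L'=L-t$.

For $v_k$, let $t=y_i$ be the smallest gap. In a cluster, $t\le\min x$ by Lemma \ref{split}(c). Subtracting $t$ from all values and gaps lowers every $X(D)$ by $t$, and makes the $i$-th gap zero. If $D$ contains just one of $i$ and $i+1$, adding the other cannot then decrease $X(D)$. So we have a cluster if and only if we have one after merging these two points and adding their values. This is \eqref{rec}.

For $w_k$, set $t_i(u)=\min(u_{i-1}+x_i,u_{i+1}+x_{i+1})-u_i$ for $1\le i\le k-1$. Then
\[
t:=\min_it_i(u)=\min_j\big(x_j-|u_j-u_{j-1}|\big),
\]
and for almost every $u$ the first minimum is attained at a single $i$. The conditions $u\in P(x;L)$ and $\min_jt_j(u)=t_i(u)=t$ are equivalent to
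\[
t\in[0,\min x],\qquad u\in P(x';L'),\qquad u_i=\min(u_{i-1}+x'_i,\,u_{i+1}+x'_{i+1}).
\]
For this value of $u_i$, the constraints of $P(x';L')$ that involve $u_i$ reduce to
\[
|u_{i+1}-u_{i-1}|\le x_i'+x_{i+1}',\qquad u_{i-1}+u_{i+1}\le L'-x_i'-x_{i+1}' .
\]
Replacing the coordinate $u_i$ by $t$ preserves volume, so we obtain \eqref{rec} again.

(a) We have $K_{L-1}\le K_L$, and $K_{L-1}(0,v)\le K_L(u,v)$ for $u\in[0,1]$. For $k\ge2$ this gives $V_k(L-1)\le\langle\ind_{[0,1]},K_L^k\ind_{[0,1]}\rangle\le\|K_L\|^k$. For $k=1$, use that $K_{L-1}(0,0)\le K_L(u,v)$ on the triangle $u+v\le1$.

(b) Note that $K_L(u+w,v+w)=K_{L-2w}(u,v)$. In the integral of $\prod_iK_L(u_{i-1},u_i)$ over cycles of length $k$, single out the smallest coordinate $w$. This gives
\[
\operatorname{Tr}K_L^k=k\int_0^\infty K^k_{L-2w}(0,0)\,\dd w=\frac k2\int_{-\infty}^LV_k(l)\,\dd l .
\]
The same relation shows that $K_{L'}$ is unitarily equivalent to a compression of $K_L$, so each of its singular values is at most the corresponding one of $K_L$. Hence
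\[
\|K_L\|^k-\|K_{L'}\|^k\le\operatorname{Tr}K_L^k-\operatorname{Tr}K_{L'}^k\le\frac k2(L-L')V_k(L).\qedhere
\]
\end{proof}

An \emph{arm} of size $j\ge0$ is a sequence $(y_1,x_1,\dots,y_j,x_j)$ of the form $(r_1,\cC_1,\dots,r_l,\cC_l)$. Here $r_1<\dots<r_l$, and $\cC_i$ is a cluster with gaps smaller than $r_i$ and height at least $r_i$. The $r_i$ are the successive records among the gaps, so this decomposition is unique.

Arms arise as follows. In a cluster $B$ with distinct gaps, start from a point and read the gaps and values in one direction. Stop at the end of $B$, or just before a gap larger than all those crossed. By Lemma \ref{split}(c) the result is an arm, and its clusters have height at most $X(B)$.

\begin{lemma}\label{arms}
Let $\kappa\in(0,1]$, and give arms the weight $\prod_ie^{-\kappa(x_i-y_i)}\nu(\dd x_i)\dd y_i$. Suppose that $\nu$ is supported in $(0,L]$ and that $\sum_kV_k(L)\le\cV<\infty$.
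\begin{enumerate}
\item[(a)] The arms whose clusters all have height at most $L$ have total weight at most $e^{\cV/\kappa}$.
\item[(b)] There is $w=w(\kappa,\cV)\ge0$ such that the arms whose gaps are all at most $L-w$ have total weight at most $e^{1+\cV/\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_1(r)$ be the $\fm$-integral of $e^{-\kappa(X-r)}$ over the clusters with gaps smaller than $r$ and $r\le X\le L$. For $r\le L$, define $\phi_2(r)$ in the same way with $X>L$. Since the $r_i$ are ordered, the totals in (a) and (b) are $\exp\int_0^\infty\phi_1$ and $\exp\int_0^{L-w}(\phi_1+\phi_2)$. Fubini's theorem gives $\int\phi_1\le\cV/\kappa$, which proves (a).

Let $\Gamma_k(r)$ be the contribution to $e^{-\kappa r}\phi_2(r)$ of clusters of size at most $k$, so that $\Gamma_1=0$. Split a cluster at its largest gap $s$. Then $X=X_1+X_2-s$. The case where both halves have height at most $L$ contributes at most $A:=\cV^2\kappa^{-1}e^{-\kappa L}$, as one sees by integrating over $s$ first. Hence
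\[
\Gamma_{k+1}(r)\le A+\int_0^r\big(2\phi_1(s)+e^{\kappa s}\Gamma_k(s)\big)\Gamma_k(s)\,\dd s .
\]
Let $A'=Ae^{1+2\cV/\kappa}$, and choose $w$ such that $A'e^{\kappa(L-w)}\le\kappa$. By induction on $k$, for $r\le L-w$,
\[
\Gamma_k(r)\le A\exp\Big(\int_0^r\big(2\phi_1(s)+A'e^{\kappa s}\big)\dd s\Big)\le A' .
\]
Therefore $\int_0^{L-w}\phi_2\le1$, which proves (b).
\end{proof}

In the next two sections $d\ge3$, $\mu=\mu_\beta$, and only \eqref{basic} is assumed. Since $\E[\omega_+]\le1$,
\begin{equation}\label{small}
\mu((0,x])\le c_d\,e^x\beta .
\end{equation}
In particular $L(\beta)\to\infty$ as $\beta\to0$, uniformly in the law of $\omega$. We shall also use independent uniform variables $(U_{s,t})_{0\le s<t}$ on $(0,1)$, called \emph{marks}, which are independent of everything else. They serve to spread integer time differences into continuous gaps.

\section{Upper bound.}\label{sec:up}

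We show that, on the time scale $e^{L(\beta)}$, the spine carries a cluster of large sites which is unlikely to exist under $\P$.

\begin{proposition}\label{upper}
For $\eps\in(0,1)$ there are $C,\beta_0>0$, depending only on $d$ and $\eps$, such that $p((1+\eps)\beta)\le-\Psi(\beta)/C$ for $\beta\le\beta_0$.
\end{proposition}

\begin{proof}
Let $\beta'=(1+\eps)\beta$. We may assume that $L:=L(\beta)$ is finite. Then $\|K_L^\mu\|=1$ by Lemma \ref{norm}(a). Let $m$ be the second term of $\Psi(\beta)$. If $me^{L-1}\ge C_1$, the result follows from Lemma \ref{cg}(c) at $\beta'$, with $u=(1+\eps)e^{(L-1)/q}$. We thus assume the contrary. Then
\begin{equation}\label{edge}
\Psi(\beta)\le Ce^{-L},\qquad\mu((L-1,L])\le c_de^Lm\le C .
\end{equation}
Fix $\delta\in(0,1/2)$ so small that
\[
b^2:=(1+\eps)(1-\delta)^4(1-2\delta^q/c_d)>1,\qquad b>1.
\]
We then choose large constants $\sigma$, $a$ and $j_0$, in this order, and finally $\beta_0$. Until the last line, the constants $C$ do not depend on $a$ or $j_0$.

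\smallskip\noindent\emph{Step 1: the size of the clusters.}
Let $\nu$ be the restriction of $\mu$ to $(a/\delta,L]$, translated by $-a$, and let $L_*=L-a$. By \eqref{small} and Lemma \ref{norm}, for small $\beta$,
\[
(1-\delta)^2\le\|K_{L_*}^\nu\|\le1+\delta .
\]
The total mass of $\nu$ is at most $V_1(L_*-1)+\mu((L-1,L])\le C$, by Proposition \ref{count}(a) and \eqref{edge}. Hence $\|K^\nu_{L_*+1}\|\le C$, and
\begin{equation}\label{crude}
V_i(L_*)\le C_2^i\quad\text{for all }i\ge1 .
\end{equation}

For $j\ge j_0$, let $L_j=L_*+2^{j_0}-2^j$ and $\rho_j=\|K^\nu_{L_j}\|$. Since $\rho_j$ eventually vanishes, there is a first $j\ge j_0$ with $\rho_{j+1}\le(1-j^{-2})\rho_j$. Fix this $j$ and set $k=2j^4$. For $j_0$ large we have $\rho_j\ge(1-\delta)^3$. Since $\rho_{j+1}^k\le e^{-2j^2}\rho_j^k$, Proposition \ref{count} gives
\begin{equation}\label{many}
V_k(L_j)-V_k(L_{j+1}-1)\ge\rho_j^k\Big(\frac1{k2^j}-2e^{-2j^2}\Big)\ge(1-\delta)^{4k}.
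\end{equation}

\smallskip\noindent\emph{Step 2: good chains.}
A \emph{chain} is a sequence of sites $(n_i,z_i)_{i\le k}$ with $n_1<\dots<n_k$. Write $t_i=n_{i+1}-n_i$ and $\omega_i=\omega_{n_i,z_i}$, and set
\[
x_i=q\log(\beta\omega_i)-a,\qquad y_i=\log t_i-\sigma U_{n_i,n_{i+1}},\qquad W=\prod_{i\le k}(1+\beta'\omega_i)\prod_{i<k}g_{t_i}(z_{i+1}-z_i).
\]
The chain is \emph{admissible} if the following conditions hold:
\begin{itemize}
\item for all $i$, $\omega_i>0$, $x_i+a\in(a/\delta,L]$ and $y_i>0$;
\item $(x,y)$ is a cluster with height $X\in(L_{j+1}-1,L_j]$;
\item for all $i$, $g_{t_i}(z_{i+1}-z_i)\ge\delta h(t_i)$.
\end{itemize}
An admissible chain satisfies
\begin{equation}\label{WX}
|q\log W-X-ka|\le Ck .
\end{equation}

The sequence $c(t):=t\sum_zg_t(z)^{1+q}\ind_{\{g_t(z)\ge\delta h(t)\}}$ is bounded, and its lower limit is at least $c_d-\delta^q$. Consider the sum over $t\ge1$ of $c(t)/t$ times the law of $\log t-\sigma U$. For $\sigma$ large, its density at every $y>0$ satisfies
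\[
c_d-2\delta^q\le\frac1\sigma\sum_{e^y<t<e^{y+\sigma}}\frac{c(t)}t\le C .
\]
On the admissible range, the measure $\E[(1+\beta'\omega_i)^{1+q};x_i\in\dd x]$ lies between $(1+\eps)\nu/c_d$ and $C\nu$. By \eqref{crude} and \eqref{many}, summing over the chains with a given first site,
\[
c_d^{-1}b^{2k}\le\sum\E[W^{1+q};\text{admissible}]\le C^k .
\]
By \eqref{WX}, $q\log W$ ranges over an interval of length at most $2^j+Ck$. For $j_0$ large we can therefore find a deterministic $r>0$ with the following property. Call a chain \emph{good} if it is admissible and $r\le W^q<er$. Then
\begin{equation}\label{Lam}
b^k\le\Lambda:=\sum\E[W^{1+q};\text{good}]\le C^k,\qquad \log r\le L_j+k(a+C)\le L+2^{j_0}.
\end{equation}

Put $X_0=\log r-ka$. A good chain has $|X-X_0|\le Ck$. By Lemma \ref{split}(a) it satisfies $n_k-n_1\le ke^{\sigma+X}$. So there is an even integer $n\le C^ke^{X_0}$ such that $n_k-n_1\le n/2$ for every good chain. Let $N=\lceil r/\sqrt\Lambda\rceil$. For $a$ large, $n\le N\le2r/\sqrt\Lambda$.

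Let $A$ be the event that there is a good chain with times in $[1,N]$ and $|z_1|_\infty\le R\sqrt N$. Since $W^{1+q}\ge r^{1+d/2}$ for good chains and $d\ge3$,
\begin{equation}\label{PA}
\P[A]\le CR^dN^{1+d/2}\Lambda\,r^{-1-d/2}\le CR^d\Lambda^{-1/4}.
\end{equation}

\smallskip\noindent\emph{Step 3: good chains on the spine.}
We work under $\tP$, at temperature parameter $\beta'$, and identify a chain on the spine with its set of times. Let $\cN$ be the number of good chains on the spine with times in $[1,n]$. By the definition of $\tP$,
\[
\tE[\cN]\ge\frac n2\sum\E[W;\text{good}]\ge\frac{n\Lambda}{2er}.
\]
Fix a set $B$ of $k$ times. Condition on the spine, on the environment at the spine sites with times in $B$, and on the marks of the pairs in $B$. We bound the conditional expected number of good sets $B'$, keeping only constraints on their values and gaps. For the value at a time outside $B$, on the admissible range, and for gaps, we have
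\begin{equation}\label{dens}
\tP[x_i\in\dd x]\le Ce^{-a}e^{-x}\nu(\dd x),\qquad \sum_{t\ge1}\P[\log t-\sigma U\in\dd y]\le e^\sigma e^y\,\dd y .
\end{equation}

By \eqref{dens} and \eqref{crude}, the sets $B'$ disjoint from $B$ contribute at most
\[
n\,(Ce^{-a})^k\,e^{-X_0+Ck}\,V_k(L_*)\le(Ce^{-a})^k\le1 .
\]

Suppose now that $D=B'\cap B$ is not empty. Between any two consecutive points of $D$, cut $B'$ at its largest gap. Each piece consists of one point of $D$ with an arm on either side, possibly empty. These arms use times outside $B$, so their values and marks are independent of the conditioning and of one another. Their clusters have height at most $L_*$.

Apply Lemma \ref{arms}(a) to $\nu/(2C_2)$ with $\kappa=\cV=1$. Together with \eqref{dens}, it shows that the expected number of such arms of size $i\ge1$, from a given time and in a given direction, is at most $e(2C_2)^i(Ce^{-a})^i\le\eta^{2i}$, where $\eta=Ce^{-a/2}$. The sizes $i_1,\dots,i_{2|D|}$ of the arms add up to $k-|D|$. Hence the sets $B'$ that meet $B$ contribute at most
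\[
\sum_{D\subset B}\eta^{k-|D|}\Big(\sum_{i\ge0}\eta^i\Big)^{2|D|}=\big(\eta+(1-\eta)^{-2}\big)^k .
\]
For $a$ large, we conclude that $\tE[\cN^2]\le2b^{k/4}\tE[\cN]$. Thus
\[
\tP[\cN\ge1]\ge\frac{n\Lambda}{4er\,b^{k/4}} .
\]

The interval $[1,N]$ contains at least $N/(2n)$ disjoint blocks of length $n$. The corresponding events are independent. Using $N\Lambda/r\ge\sqrt\Lambda\ge b^{k/2}$, we get for $x\in I_0$
\[
\tP_x[A^c]\le\bP_x\Big[\max_{i\le N}|S_i|_\infty>R\sqrt N\Big]+\exp\big(-b^{k/4}/(8e)\big).
\]
Choose $R=R(d)$ large, and then $j_0$ large. By this bound and \eqref{PA}, Lemma \ref{cg}(b) applies. With \eqref{Lam} it gives $p(\beta')\le-1/N\le-\frac12e^{-2^{j_0}}e^{-L}$, and \eqref{edge} concludes the proof.
\end{proof}

\section{Lower bound.}\label{sec:low}

We now bound a moment of order larger than one for a truncated environment. We expand the partition function over sets of large sites on the spine. The clusters that are too light for their position are removed, and they only change the transition kernel slightly. What remains is an arm.

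\begin{proposition}\label{lower}
For $\eps\in(0,1)$ there are $C,\beta_0>0$, depending only on $d$ and $\eps$, such that $p((1-\eps)\beta)\ge-C\Psi(\beta)$ for $\beta\le\beta_0$.
\end{proposition}

\begin{proof}
Let $L=L(\beta)$ if this is finite. Otherwise take $L$ arbitrarily large, and let $L\to\infty$ at the end. In both cases $\|K_L^\mu\|\le1$. Put $\beta'=(1-\eps)\beta$, $\theta=\eps/2$, $u=e^{(L-1)/q}$ and
\[
m=\E[\beta'\omega;\beta\omega>u]\le\beta,\qquad \xi=\frac{\beta'\omega\ind_{\{\beta\omega\le u\}}+m}{(1-m)(1-\theta)} .
\]
The field $\xi$ is centered, $\xi\ge-1/2$ for small $\beta$, and $1+\beta'\omega\ge(1-m)(1+(1-\theta)\xi)$. By Lemma \ref{rhc},
\[
p(\beta')\ge\log(1-m)+\frac1{\theta N}\log\E\big[Z_N[\xi]^\theta\big].
\]
By H\"older's inequality, it is therefore enough to find a constant $\lambda\in(0,1)$ and an integer $N\ge e^L/C$ such that
\begin{equation}\label{goal}
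\E\big[Z_N[\xi]^{1+\lambda}\big]=\tE\big[Z_N[\xi]^\lambda\big]\le C .
\end{equation}
Here $\tP$ is built with the weights $1+\xi$.

Fix $\delta\in(0,1)$ so small that
\begin{equation}\label{defb}
b:=(1-\theta)(1+\delta)(1+3\delta^q/c_d)\quad\text{satisfies}\quad(1+\delta)b<1 .
\end{equation}
We then choose $\sigma\ge1$ large, $a\ge1$ large, $\kappa$ small and $R$ large, in this order, and finally $\beta_0$. We take $\lambda=q(1-\kappa)$ and $N=\lfloor e^{L-1-w-\sigma}\rfloor$, where the constant $w\ge0$ is fixed in Step 4.

\smallskip\noindent\emph{Step 1: averaging the other sites.}
Call a time $i$ \emph{large} if $R<\beta\omega_{i,S_i}\le u$. Let $\eta_i=\beta\omega_{i,S_i}$ if $i$ is large, and $\eta_i=0$ otherwise. Since $1-\eps<(1-\theta)^2$, for $R$ large and $\beta$ small we have
\begin{equation}\label{big}
1+\xi_{i,S_i}\le(1-\theta)\eta_i\quad\text{at large times}.
\end{equation}
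At the other times $1+\xi_{i,S_i}\le C_R$. As $\E|\xi|\le C\beta$ and $\tP[i\text{ is large}]\le\beta$, the conditional mean of $|\xi_{i,S_i}|$ given that $i$ is not large is at most $\rho:=C_R\beta$. With $S'$ an independent walk, we obtain
\[
\tE\big[Z_N[\xi]\,\big|\,S,\eta\big]\le\bE'\Big[\prod_{i\le N}\big(1+(\rho+\eta_i)\ind_{\{S'_i=S_i\}}\big)\Big].
\]

Set $G(s,t)=g_{t-s}(S_t-S_s)+\delta h(t-s)$, so that $\delta h\le G\le C_0h$. For $D\subset(s,t)$, let $W(s,D,t)$ be the product of the $\eta_i$, $i\in D$, and of $G$ over the pairs of consecutive points of $\{s\}\cup D\cup\{t\}$.

Expand the product above, and sum over the times which carry a factor $\rho$. Since $d\ge3$, the function $h$ is summable and $h*h\le Ch$. For small $\beta$, these times therefore add at most $\delta h$ to each kernel $g$, and a factor at most $2$ after the last large time. Using also $G(t,2N)\ge\delta h(2N)$, we get
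\begin{equation}\label{Y}
\tE\big[Z_N[\xi]\,\big|\,S,\eta\big]\le CN^{d/2}\,Y,\qquad Y:=\sum_{D\subset[1,N]}W(0,D,2N).
\end{equation}

\smallskip\noindent\emph{Step 2: removing light clusters.}
We turn a set of large times into a configuration. The time $i$ has value $x=q\log\eta_i+a$, and the gap between consecutive times $s<t$ is $y=\log(t-s)+\sigma U_{s,t}$.

Let $\nu$ be the restriction of $\mu$ to $(q\log R,L-1]$, translated by $a$, and let $L_*=L-1+a$. Take $R$ such that $q\log R\ge a/\delta$. Lemma \ref{norm}(b), Proposition \ref{count}(a) and \eqref{big} give
\begin{equation}\label{Vk}
V_k(L_*)\le2(1+\delta)^k,\qquad\tE[\eta_i^q;\,x\in\dd x]\le(1-\theta)\,c_d^{-1}\,\nu(\dd x).
\end{equation}

A nonempty set $\cC\subset(s,t)$ of large times is \emph{light in $(s,t)$} if it is a cluster and
\[
X(\cC)\le\sigma+\log\min(t_-,t_+),\qquad t_-:=\min\cC-s,\quad t_+:=t-\max\cC .
\]
We define a family $\cR(s,t)$ of subsets of $(s,t)$ by induction on $t-s$. It consists of the empty set and of all sets $\cC\cup D_0\cup\dots\cup D_{|\cC|}$, where $\cC$ is light in $(s,t)$ and $D_i\in\cR(J_i)$. Here $J_0,\dots,J_{|\cC|}$ are the intervals into which $\cC$ cuts $(s,t)$. The same induction shows a closure property: if $D\in\cR(s,t)$ and $\cC$ is light in one of the intervals cut out by $D$, then $D\cup\cC\in\cR(s,t)$.

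Give the time $0$ the value $\sigma+\log N$, which is at least as large as every gap within $[0,N]$. Let $D\subset[1,N]$ be a set of large times. If $\{0\}\cup D$ is not a cluster, take the run $\cC$ given by Lemma \ref{split}(b). It does not contain $0$, by Lemma \ref{split}(a). It is light in the interval between its two neighbors in $\{0\}\cup D\cup\{2N\}$; when the right neighbor is $2N$, this uses $t_+\ge N\ge t_-$.

Remove $\cC$ and repeat, until we reach a set $B$ such that $\{0\}\cup B$ is a cluster. Putting the removed sets back in reverse order, we see that $D$ is the union of $B$ and of one element of $\cR(J)$ for each interval $J$ that $B$ cuts out of $(0,2N)$.

Let $\Delta(s,t)$ be the sum of $W(s,D,t)$ over the nonempty $D\in\cR(s,t)$, with each $G$ replaced by $C_0h$. Let $\widehat G=G+\Delta$. We have shown that
\begin{equation}\label{skeleton}
Y\le\sum_{B\subset[1,N]}\ind_{\{\{0\}\cup B\text{ is a cluster}\}}\prod_{i\in B}\eta_i\prod_J\widehat G(J).
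\end{equation}

\smallskip\noindent\emph{Step 3: the light clusters are negligible.}
We claim that, for $a$ large,
\begin{equation}\label{dress}
\tE[\Delta(s,t)]\le\delta h(t-s)\quad\text{whenever }t-s\le2N .
\end{equation}
In this step $C$ may depend on $\sigma$, but not on $a$ or $R$. The variable $\Delta(s,t)$ depends only on the values and marks strictly inside $(s,t)$. By independence and induction on $t-s$,
\[
\tE[\Delta(s,t)]\le\sum_{k\ge1}(C_0+1)^{k+1}\sum_{|\cC|=k}h(t_-)h(t_+)\,\tE\big[\Pi;\ \cC\text{ is light in }(s,t)\big].
\]
Here $\Pi=\prod_{i\in\cC}\eta_i\prod_{l<k}h(t_l)$, and the $t_l$ are the successive time differences in $\cC$.

If $\cC$ is light, then $X\le\sigma+\log N\le L_*$. Also $t_l\le e^X\le e^\sigma\min(t_-,t_+)$, so that $\max(t_-,t_+)\ge(t-s)e^{-\sigma}/(k+1)$. Fix the $t_l$, the values and the marks, and sum over the translates of $\cC$. The factor $h(t_-)h(t_+)$ contributes at most
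\[
C^k\,h(t-s)\sum_{i\ge e^{X-\sigma}}h(i)\le C^k\,h(t-s)\,e^{-(d/2-1)X}.
\]
On the other hand $\Pi^q\le e^{X-ka+k\sigma}$ and $(1-q)/q=d/2-1$. Thus
\[
\Pi\, e^{-(d/2-1)X}\le\big(Ce^{-(d/2-1)a}\big)^k\prod_{i\in\cC}\eta_i^q\prod_{l<k}t_l^{-1}.
\]
The measure $\sum_tt^{-1}\P[\log t+\sigma U\in\dd y]$ has density at most $2$. By \eqref{Vk},
\[
\tE[\Delta(s,t)]\le h(t-s)\sum_{k\ge1}\big(Ce^{-(d/2-1)a}\big)^kV_k(L_*)\le\delta h(t-s)
\]
for $a$ large. This proves \eqref{dress}.

\smallskip\noindent\emph{Step 4: the remaining arm.}
By subadditivity of $x\mapsto x^q$, Jensen's inequality and \eqref{dress}, for $s<s+t\le2N$,
\[
\tE\big[\widehat G(s,s+t)^q\big]\le\frac{c(t)}t,\qquad c(t):=t\sum_zg_t(z)^{1+q}+2\delta^q .
\]
The sequence $c(t)$ depends only on $d$ and $\delta$, and converges to $c_d+2\delta^q$. We fix $\sigma$ so large that the measure $\sum_tc(t)t^{-1}\P[\log t+\sigma U\in\dd y]$ has density
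\begin{equation}\label{gapdens}
\frac1\sigma\sum_{e^{y-\sigma}<t<e^y}\frac{c(t)}t\le c_d+3\delta^q .
\end{equation}

For a given $B$, the variables $\widehat G(J)$ in \eqref{skeleton} are independent of one another and of the configuration of $\{0\}\cup B$. The last interval has length at least $N$. Let $t_i$ be the time difference that precedes the point $i\in B$. Subadditivity and Jensen's inequality give
\[
\tE\big[(N^{d/2}Y)^\lambda\big]\le C\sum_B\tE\Big[\prod_{i\in B}\Big(\eta_i^q\,\frac{c(t_i)}{t_i}\Big)^{1-\kappa};\ \{0\}\cup B\text{ is a cluster}\Big].
\]
If $x_i$ is the value at $i$ and $y_i$ the preceding gap, then for $\kappa$ small
\[
\Big(\eta_i^q\,\frac{c(t_i)}{t_i}\Big)^{-\kappa}\le\Big(\frac{e^a}{2\delta^q}\Big)^\kappa e^{-\kappa(x_i-y_i)}\le(1+\delta)e^{-\kappa(x_i-y_i)} .
\]
Read from $0$, the configuration is almost surely an arm, with gaps at most $\sigma+\log N\le L_*-w$. By \eqref{Vk} and \eqref{gapdens}, the sum over $B$ is at most the total weight of such arms in Lemma \ref{arms}, for the measure $b\nu$.

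This measure is supported in $(0,L_*]$. By \eqref{defb} and \eqref{Vk}, the hypothesis of the lemma holds with $\cV=2\sum_{k\ge1}((1+\delta)b)^k<\infty$. Taking $w=w(\kappa,\cV)$, we obtain $\tE[(N^{d/2}Y)^\lambda]\le C$. Together with \eqref{Y} and Jensen's inequality, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Proposition \ref{upper} at $(1-\eps)\beta$ with parameter $\eps/(1-\eps)$, and Proposition \ref{lower} at $(1+\eps)\beta$ with parameter $\eps/(1+\eps)$.
\end{proof}

\section{Marginal case.}\label{sec:mar}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\gamma/q=(d+2)/2$. Integrating by parts in \eqref{tail}, we get, uniformly in $0\le x_1\le x_2$ as $\beta\to0$,
\[
\mu_\beta([x_1,x_2])=\beta^\gamma\Big[(1+o(1))\,\frac{d+2}2\,c_dC_\P\,(x_2-x_1)+o(1)\Big].
\]
For Lebesgue measure, $K_L(u,v)=2(L/2-\max(u,v))_+$. This is twice the Green function of $-\dd^2/\dd u^2$ on $[0,L/2]$, with a Neumann condition at $0$ and a Dirichlet condition at $L/2$. Its norm is $2L^2/\pi^2$. The additive error in the kernel has norm $o(\beta^\gamma L)$. Thus, uniformly in $L\ge1$,
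\[
\|K_L^{\mu_\beta}\|=(1+o(1))\,(d+2)\,c_dC_\P\,\beta^\gamma L^2/\pi^2 .
\]
It follows that $L(\beta)\sim\pi((d+2)c_dC_\P\beta^\gamma)^{-1/2}$. The second term of $\Psi(\beta)$ is $O(\beta^\gamma e^{-L(\beta)})$. We apply Theorem \ref{thm2} and let $\eps\to0$.
\end{proof}

\appendix
\section{Finite-volume bounds on the free energy.}

The first lemma is a special case of the reverse hypercontractive inequality of \cite{MOS}. We include a short proof.

\begin{lemma}\label{rhc}
Let $\xi$ be a centered IID field, bounded below by a constant larger than $-1$. For $\theta\in(0,1)$,
\[
\E\big[\log Z_N[(1-\theta)\xi]\big]\ge\theta^{-1}\log\E\big[Z_N[\xi]^\theta\big].
\]
\end{lemma}

\begin{proof}
For $s>0$ and $t=(1-\theta)s+\theta$, we claim that
\[
s^\theta-1\le\theta\log t+\theta^2(s-1).
\]
There is equality at $s=1$. The derivative of the right side minus the left side is $\theta[(1-\theta)/t+\theta-s^{\theta-1}]$. For $s\ge1$ it is nonnegative, since $(1-\theta)/t+\theta\ge t^{\theta-1}\ge s^{\theta-1}$. For $s\le1$ it is nonpositive, since $(1-\theta)/t+\theta\le1/t\le s^{\theta-1}$. The claim follows.

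Let $f$ be integrable and bounded below by a positive constant, and set $Tf=(1-\theta)f+\theta\E f$. Normalizing $\E f=1$ and using $\log v\le v-1$, the claim gives $\theta\,\E\log Tf\ge\log\E f^\theta$.

This extends to products of such operators. Let $T_1,\E_1$ act on one coordinate, and let $T',\E'$ act on the others. By induction and the convexity of $\varphi\mapsto\log\E_1e^\varphi$,
\[
\theta\,\E'\E_1\log T_1T'f\ge\E'\log\E_1(T'f)^\theta\ge\log\E_1\exp(\theta\,\E'\log T'f)\ge\log\E_1\E'f^\theta .
\]
Finally, $Z_N[\xi]$ is affine in each of finitely many centered variables. Applying $T$ in every variable turns it into $Z_N[(1-\theta)\xi]$.
\end{proof}

\begin{lemma}\label{cg}
Assume \eqref{basic}. There are constants $C_\theta$, $\eps_0$ and $C_1$, which do not depend on $N$, $\beta$ or the law of $\omega$, with the following properties.
\begin{enumerate}
\item[(a)] For $\theta\in(0,1)$, $\theta Np(\beta)\le(1-\theta)\log\Phi_N+C_\theta$.
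\item[(b)] Let $A$ be an event that depends on the environment up to time $N$, and possibly on independent auxiliary variables. If $\P[A]\le\eps_0$ and $\tP_x[A^c]\le\eps_0$ for all $x\in I_0$, then $p(\beta)\le-1/N$.
\item[(c)] Let $u>0$ and $m=\E[\beta\omega;\beta\omega>u]$. If $mu^q\ge C_1$, then $p(\beta)\le-m/C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Z_N(\lambda,y)$ be the contribution to $Z_N(\lambda)$ of the paths ending in $I_y$. Let $a_y$ be the supremum of $\E[Z_N(\lambda,y)^\theta]$ over probability measures $\lambda$ on $I_0$. Decompose $Z^\beta_{lN}$ according to the boxes visited at times $N,2N,\dots,lN$. Subadditivity of $x\mapsto x^\theta$ and successive conditioning give $\E[(Z^\beta_{lN})^\theta]\le(\sum_ya_y)^l$. Hence $\theta Np(\beta)\le\log\sum_ya_y$.

We have $a_y\le\Phi_N$, and $a_y\le Ce^{-c\theta|y|^2}$ by Jensen's and Hoeffding's inequalities. So $a_y\le C\Phi_N^{1-\theta}e^{-c\theta^2|y|^2}$, which proves (a).

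(b) Take $\theta=1/2$. By the Cauchy--Schwarz inequality,
\[
\E[Z_N(\lambda)^{1/2}]\le\P[A]^{1/2}+\E[Z_N(\lambda)\ind_{A^c}]^{1/2}\le2\sqrt{\eps_0},
\]
and we apply (a) with $\eps_0$ small.

(c) Note that $m\le1$. For $R\ge1$, take $N=\lceil R/m\rceil\le2R/m$. Let $A$ be the event that $\beta\omega_{n,z}>u$ for some $n\le N$ and $|z|_\infty\le R\sqrt N$. Each site of the spine exceeds this level with probability at least $m$. Therefore $\tP_x[A^c]\le\eps_0$ on $I_0$ for a suitable $R=R(d)$. Moreover,
\[
\P[A]\le CR^dN^{1+d/2}m/u\le C(mu^q)^{-d/2}.
\]
For $C_1$ large, (b) applies and gives the result.
\end{proof}

\end{document}
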